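\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Space-filling bearings without torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a self-similar space-filling packing in which any sphere can be
turned about any axis while every contact rolls with neither slip nor twist.
We prove that no three-dimensional packing generated by inversions has this
property once its contacts form a loop. The new packing contains odd loops on
all scales, which disproves the conjecture that a space-filling bearing must
be bichromatic. The construction extends to every higher dimension.
\end{abstract}
\maketitle

Dense packings whose grains roll on one another have been proposed to account
for the low friction of seismic gaps \cite{McCann,HMB}, and they also serve as
models of turbulence and of networks of coupled rotors \cite{Araujo}. In the
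plane, infinitely many such space-filling bearings are known \cite{HMB,Oron}.
In three dimensions, Mahmoodi Baram, Herrmann and Rivier \cite{BHR} used
inversions to build a packing that is {\em bichromatic}, meaning that all its
loops of touching spheres are even, and found a four-parameter family of
rotations without slip. Random bearings \cite{random}, further self-similar
bearings in three and four dimensions \cite{SH}, and studies of the control
and frustration of their rotations \cite{SAH,Pires} followed. All these
bearings are bichromatic, and all are designed to remove slip.

Two questions have remained. The first is whether one can also remove the
{\em twist}, the relative spin of two spheres about their common normal, which
causes torsion friction \cite{Santos}. It was argued in Ref.~\cite{BHR} that
twist generically disappears together with slip. We shall see that it does
not, and torsion has indeed been blamed for deviations from ideal rolling in
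an experiment \cite{SAH}. The second question is whether a space-filling
bearing has to be bichromatic. This was asserted in Ref.~\cite{BHR}, with the
remark that a proof was lacking, and was later quoted as established
\cite{random}.

This letter answers both questions. {\em We give an explicit self-similar
space-filling packing, with a connected contact network containing odd loops,
in which every angular velocity of any one sphere extends to a unique rotation
of all spheres with no slip and no twist.} The surface speeds stay bounded
down to the smallest scales. We also prove that the inversive packings of
Refs.~\cite{BHR,Fractals,SH} cannot work in this way.

As in the earlier work, the centers of the spheres are held fixed. In the
plane there is no twist, and only the parity of the loops matters. In space, a
contact without slip and twist imposes three conditions, as many as a sphere
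has degrees of freedom. A network without loops therefore always turns, and so
do certain isolated odd rings of spheres or gears \cite{BHR,gears}, but every
loop makes the problem overdetermined. Our packing has at least twice as many
conditions as unknowns in every generation.

The idea of the construction is to place a finite seed of spheres in a cube,
to cut the remaining space into smaller cubes in the manner of Whitney
\cite{Whitney}, and to repeat this in each of them. The result is an infinite
iterated function system \cite{MU}. The seed must be chosen so that all scales
are coupled, while no contact arises that would frustrate the rotation.

Divide the cube $C=[0,256]^3$ into $64$ {\em sites}, cubes of side $64$
labeled $(i,j,k)$ with $0\le i,j,k\le3$. Inscribe a {\em large} sphere, of
radius $32$, in every site except $(1,1,1)$ and $(2,2,2)$. In the vacant site
$(1,1,1)$ place four {\em small} spheres:
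\begin{equation}
\begin{array}{c|c|c}
 & \mbox{center} & \mbox{radius}\\ \hline
A_1 & (65.5,\,96,\,96) & 3/2\\
A_2 & (65.5,\,99,\,96) & 3/2\\
A_3 & (65.5,\,99,\,99) & 3/2\\
A_4 & (69.5,\,99,\,99) & 5/2
\end{array}
\label{shaft}
\end{equation}
They form a chain, or {\em shaft}, which starts from the large sphere
$(0,1,1)$ and has successive contacts along $x$, $y$, $z$ and $x$. Translating
it by $(64,64,64)$ gives a second shaft, which starts from the large sphere
$(1,2,2)$. These $70$ spheres are the {\em seed}. By the {\em box} of a sphere
we mean its circumscribed cube with edges along the axes, and by its
{\em poles} the face centers of the box. The $70$ boxes do not overlap. The
seed is connected and has $132+8=140$ contacts, all at poles.

The {\em grid cubes of level} $m$ are the $32^{3m}$ equal closed cubes into
which $C$ can be cut. Their side is $8r_m$, where $r_m=32^{1-m}$. A grid cube
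is {\em free} if it contains no interior point of a sphere of the seed. It is
a {\em pore cube} if it is free and lies in no larger free grid cube. The pore
cubes do not overlap, and they cover all points of $C$ outside the seed.

We now map $C$, together with its seed and its pore cubes, onto each pore cube
by a dilation and a translation, and iterate. The cubes that receive a copy of
the seed, including $C$, are called {\em cells}. Each cell is a grid cube, and
its content is an exact scaled copy of the whole packing. If two distinct
cells overlap, one lies in a pore cube of the other, so no two spheres
overlap. Let $\phi=0.5072\ldots$ be the volume fraction of the seed, and $P$
the fraction of $C$ that is never covered. Self-similarity gives
$P=(1-\phi)P$. Hence $P=0$, and the packing is space-filling.

The fractal dimension can be bounded by hand. Let $f_l$ be the volume fraction
of the pore cubes of level $l$. The number of cells of level $m$ obeys
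\begin{equation}
N_m=\sum_{l=1}^m 32^{3l}f_l\,N_{m-l},\qquad N_0=1 .
\end{equation}
Suppose that $\sum_l f_lt^l=1$ for some $t$ inside the radius of convergence,
and put $D=3-\log_{32}t$. Since $f_1>0$, the renewal theorem \cite{Feller}
shows that $N_m32^{-mD}$ has a positive limit. The number of spheres with
radius above $R$ is then of order $R^{-D}$.

An octant of a large box contains $13$ free cubes of level one, one for each
triple in $\{0,1,2,3\}^3$ whose squares add up to at least $16$. In a vacant
site all $512$ cubes of level one are free except four. These four form the
{\em housing} of the shaft, which is $[64,72]\times[88,104]^2$ or its
translate. Thus $f_1=(62\cdot104+2\cdot508)/32^3=0.2277\ldots$. The tails
$F_l=f_l+f_{l+1}+\cdots$ start with $F_2=1-\phi-f_1=0.2649\ldots$. Pore cubes
of level $l$ or more lie within a distance $\delta=8\sqrt3\,r_{l-1}$ of the
seed. Adding the bounds $4\pi(R+\delta)^2\delta$ for the $70$ shells gives
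$F_l\le0.022\cdot32^{3-l}$ for $l\ge3$. Summation by parts yields, for
$1<t<32$,
\begin{equation}
0\le\sum_l f_lt^l-f_1t-F_2t^2\le\frac{0.022\,t^2(t-1)}{1-t/32}.
\end{equation}
The root therefore exists and lies between $1.53$ and $1.57$, so that
$2.86<D<2.88$.

Next we find all contacts between different copies of the seed. The seed of a
cell meets the boundary of that cell only at poles of its large spheres,
sixteen on each face. We call these points {\em ports}. For a cell of level
$m$, the two coordinates of a port along its face are odd multiples of $r_m$.
Because $32$ is even, no number is an odd multiple of two different $r_m$.

If two cells do not overlap, their seeds can touch only at a common port. The
cells then have the same level and share a face. Conversely, two such cells
touch at all sixteen ports of that face.

If one cell lies inside the other, we may take the larger one to be $C$. The
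smaller cell is free, so a contact must lie on its boundary. The contact is
thus a port of level $m\ge1$. Its normal is along an axis, so it is also a
pole of a sphere of the seed of $C$. The centers of these spheres have integer
or half-integer coordinates. This forces $m=1$, and the two coordinates along
the face must be odd integers. By Eq.~(\ref{shaft}), only the poles of $A_3$
and $A_4$ in the $x$ direction qualify, and only $(64,99,99)$ and $(72,99,99)$
lie on faces of the grid of level one. The cube facing $A_3$ at the first
point is not free. At the second point, $A_4$ touches the sphere $(0,1,1)$ of
the cell $[72,80]\times[96,104]^2$. The second shaft behaves in the same way.
Hence {\em cells of different levels touch only at the tips of the shafts}.

We now show that the contact network is connected. Call two cells
{\em linked} if a chain of contacts joins their seeds. Cells of equal level
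with a common face are linked. By self-similarity, it suffices to link every
pore cube to $C$. We use repeatedly that a free cube in an octant of a box
stays free when it is moved in that octant, parallel to an axis, away from the
center of the sphere.

The cubes of level one along the edges of the sites are free, since
$2\cdot24^2>32^2$, and they form a frame connected through faces. Any other
pore cube of level one can be moved to this frame through pore cubes. In an
occupied site one moves away from the center, and in a vacant site one only
has to avoid the housing. Two of these cubes are touched by the shafts, so all
pore cubes of level one are linked to $C$. Applying this inside successive
cells, we obtain an {\em edge rule}: every grid cube that lies in a cell,
along one of its edges, is itself a cell and is linked to it.

Consider level two inside a housing. The octants of the small boxes are unions
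of cubes of this level, whose side is $1/4$. The cubes outside the boxes are
pore cubes. A row of cubes parallel to the $y$ axis meets the boxes in at most
one interval. Each outside cube can therefore be moved along its row to a wall
of the housing, and along the wall to a corner. There it shares a face with a
corner cube of a pore cube of level one, so the edge rule links it to $C$. The
cubes along the edges of a small box are pore cubes as well, because
$2(R-1/4)^2>R^2$ for $R=3/2$ and $5/2$. They form a connected frame which
borders on the outside cubes. Thus every box has in its corners pore cubes
linked to $C$. Their level is $m_0=1$ for a large box and $m_0=2$ for a small
one.

Any remaining pore cube $Q_m$, of level $m\ge m_0$, lies in an octant of a
box. Let $Q_m\subset Q_{m-1}\subset\cdots\subset Q_{m_0}$ be the grid cubes
containing it, and let $Q_{m_0-1}$ stand for the octant. Denote by $v_l$ the
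vertex of $Q_l$ farthest from the center of the sphere. For $l=m,\ldots,m_0$,
join $v_l$ to $v_{l-1}$ along edges of the grid of level $l$, always moving
away from the center. Slide a cube of level $m$ in steps of its own side so
that its farthest vertex follows this path. In each position the cube is free,
and so belongs to a pore cube. Between $v_l$ and $v_{l-1}$ it lies along an
edge of a cube of level $l$ inside $Q_{l-1}$. No pore cube of level below $l$
overlaps $Q_{l-1}$. The sliding cube therefore lies along an edge of its own
pore cube, and is a cell by the edge rule. This chain of cells links $Q_m$ to
a cube in the corner of the box, which the edge rule links to the corner pore
cube and hence to $C$. The network is connected.

We turn to the rotations. Let two spheres with radii $R_1,R_2$ and angular
velocities $\vec\omega_1,\vec\omega_2$ touch, and let the unit vector $\hat n$
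point from the first center to the second. Slip and twist are absent when,
respectively,
\begin{equation}
(R_1\vec\omega_1+R_2\vec\omega_2)\times\hat n=0,\qquad
(\vec\omega_1-\vec\omega_2)\cdot\hat n=0 .
\label{conditions}
\end{equation}
The first condition is that of Ref.~\cite{BHR}. Together they read
$\vec\omega_2=T_{12}\vec\omega_1$, with
\begin{equation}
T_{12}=\hat n\hat n^{T}-\frac{R_1}{R_2}\,(I-\hat n\hat n^{T}),
\qquad T_{21}=T_{12}^{-1}.
\label{transfer}
\end{equation}
Following the view of rolling as a connection between grains
\cite{BHR,Rivier}, we call the product $H(L)$ of these matrices around a loop
$L$ its holonomy. A connected assembly can be turned about every axis without
slip and twist if and only if $H(L)=I$ for all its loops.

For equal spheres, $T_{12}$ is the half-turn about $\hat n$. The half-turns
about the axes,
\begin{gather}
h_x={\rm diag}(1,-1,-1),\qquad h_y={\rm diag}(-1,1,-1),\nonumber\\
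h_z={\rm diag}(-1,-1,1),
\end{gather}
commute and satisfy $h_xh_yh_z=I$. We use the four matrices $I,h_x,h_y,h_z$ as
{\em colors}. Suppose that in an assembly (i) every contact is along an axis,
(ii) spheres of unequal size touch only along $x$, and (iii) the colors of two
spheres touching along the axis $\alpha$ differ by the factor $h_\alpha$. Give
a sphere of radius $R$ and color $g$ the angular velocity
\begin{equation}
\vec\omega=g\,\Bigl(w_1,\ \frac{w_2}{R},\ \frac{w_3}{R}\Bigr)^{T},
\label{state}
\end{equation}
where $w_1,w_2,w_3$ are arbitrary constants. Across a contact along $x$, the
component $\omega_x$ is unchanged while $R\omega_y$ and $R\omega_z$ change
sign. Across a contact along $y$ or $z$, the radii are equal and $\vec\omega$
undergoes the half-turn about the normal. So Eq.~(\ref{conditions}) holds at
every contact. On a simple cubic lattice, Eq.~(\ref{state}) reduces to a
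superposition of the familiar counter-rotations of its square layers.

Our packing satisfies (i) and (ii) by the list of contacts found above. To
obtain (iii), color every copy of the seed in the same way. The large sphere
$(i,j,k)$ receives the color $h_x^ih_y^jh_z^k$, and the spheres
$A_1,A_2,A_3,A_4$ of either shaft receive $I,h_y,h_x,I$. Condition (iii) holds
between the large spheres of a seed and along the shafts. It holds across the
common face of two cells, where one index passes from $3$ to $0$. The spheres
$(0,1,1)$ and $(1,2,2)$ both have the color $h_x$, as their contacts with
$A_1$ require. Finally, $A_4$ has the color $I$ and touches, along $x$, a
sphere $(0,1,1)$ of the next level, whose color is $h_x$.

Equation~(\ref{state}) is therefore a rotation of the entire packing without
slip and twist. The three constants can be matched to any angular velocity of
any chosen sphere. Since the network is connected, Eq.~(\ref{transfer}) shows
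that there are no other such states. Unless all three constants vanish, every
sphere turns, and no surface speed exceeds
$[(32w_1)^2+w_2^2+w_3^2]^{1/2}$.

Let us compare this with the bichromatic bearings. The states of
Ref.~\cite{BHR} are $R\vec\omega=\pm(\vec a+c\,\vec x)$, where $\vec x$ is the
center of the sphere, $\vec a$ and $c$ are constants, and the sign is given by
the color. At a contact point $\vec q$ we have $\vec x_1=\vec q-R_1\hat n$ and
$\vec x_2=\vec q+R_2\hat n$, and hence
\begin{equation}
\vec\omega_1-\vec\omega_2=
\pm\Bigl(\frac1{R_1}+\frac1{R_2}\Bigr)(\vec a+c\,\vec q).
\end{equation}
The normal component is in general as large as the tangential one, so the
spheres twist about as fast as they roll. The two tangent cones by which
Ref.~\cite{BHR} replaces a pair of spheres avoid twist only when their apices
coincide.

No other choice of state, and no other system of inversions, removes this
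twist. Regard the interior of a sphere as a Poincar\'e ball. We call a packing
{\em inversive} if, for each of its spheres, the M\"obius symmetries of the
packing that preserve this sphere include a lattice, that is, a discrete group
with a fundamental domain of finite hyperbolic volume. The three-dimensional
packings of Refs.~\cite{BHR,Fractals,SH} are inversive. Indeed, each of their
spheres is an image of an initial one whose surface is covered by finitely
many inversion spheres perpendicular to it, and these inversions generate such
a lattice. We impose no condition at the hull enclosing the packing, and
consider loops that avoid it. {\em In an inversive packing, a sphere that lies
on a loop can rotate only if infinitely many contacts slip or twist.}

To prove this, let a sphere $S$ on a loop $L$ have $\vec\omega\ne0$, and
suppose that only finitely many contacts violate Eq.~(\ref{conditions}). Let
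$B$ consist of the hull and of the spheres other than $S$ that take part in
these contacts. Let $G\cong SO_0(3,1)$ be the group of orientation-preserving
M\"obius maps of the ball $S$ onto itself, and $\Gamma\subset G$ a lattice of
symmetries of the packing. For $\gamma\in\Gamma$ the image $\gamma L$ is again
a loop through $S$. Taking holonomies from $S$, we get
\begin{equation}
H(\gamma L)\,\vec\omega=\vec\omega,
\label{fixed}
\end{equation}
unless $\gamma$ carries a sphere of $L$ onto a member of $B$.

The group $G$ acts linearly on the inversive coordinates of spheres, so
$H(\gamma L)$ is a rational function of the matrix $\gamma$. As $G$ fixes no
sphere except $S$, the exceptional $\gamma$ are zeros of a polynomial that
does not vanish identically on $G$. Multiply Eq.~(\ref{fixed}) by this
polynomial and clear the denominators. By Borel's density theorem
\cite{Borel}, a polynomial that vanishes on a lattice in $SO_0(3,1)$ vanishes
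on the whole group. Thus Eq.~(\ref{fixed}) holds for every $\gamma\in G$ that
maps the balls of $L$ to bounded balls. If $U$ is a rotation about the center
of $S$, then $H(U\gamma L)=UH(\gamma L)U^{-1}$. It follows that $H(\gamma L)$
fixes all the vectors $U^{-1}\vec\omega$, and so $H(\gamma L)=I$.

Now invert $L$ about any point $\vec p$ outside its balls. The radius of
inversion does not affect the holonomy, and we may choose it so that $S$ is
preserved. The inversion then differs from an element of $G$ by a reflection
in a plane, which only conjugates $H$. Hence the inverted loop has holonomy
$I$, and this is an identity between rational functions of $\vec p$.

Single out one contact of $L$, at the point $\vec q$, and put
$\vec s=\vec q-\vec p$ and $s^2=\vec s\cdot\vec s$. After an inversion of unit
radius, its two spheres have the curvatures
\begin{equation}
\kappa_1=\frac{s^2}{R_1}-2\,\hat n\cdot\vec s,\qquad
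\kappa_2=\frac{s^2}{R_2}+2\,\hat n\cdot\vec s,
\end{equation}
and their common normal is $\vec u/s^2$, where
$\vec u=s^2\hat n-2(\hat n\cdot\vec s)\,\vec s$. Equation~(\ref{transfer})
becomes
\begin{equation}
T_{12}(\vec p)=-\frac{\kappa_2}{\kappa_1}\,I+
\Bigl(\frac1{R_1}+\frac1{R_2}\Bigr)\frac{\vec u\,\vec u^{\,T}}{\kappa_1s^2}.
\label{pole}
\end{equation}
The matrices of the other contacts, and their inverses, have the same form.
Their denominators are products of quadratic polynomials in $\vec p$, whose
real zeros are either spheres or contact points different from $\vec q$. None
of these polynomials is a multiple of the irreducible polynomial $s^2$. There
is therefore a {\em complex} point $\vec p_0$ at which $s^2=0$, while these
denominators and $\hat n\cdot\vec s$ are nonzero. As $\vec p\to\vec p_0$, both
$\kappa_1$ and $\vec u$ have nonzero limits, so the matrix (\ref{pole})
diverges. But $H=I$ expresses it as a product of the inverses of the other
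matrices, which stay finite. This contradiction completes the proof.

In particular, if an inversive packing has no slip and no twist, then by
Eq.~(\ref{transfer}) every connected cluster containing a loop is at rest.
This applies to the bearing of Ref.~\cite{BHR}.

Our packing also settles the question of odd loops. Three contacts lead from
the large sphere $(0,1,1)$, through $(0,2,1)$ and $(0,2,2)$, to $(1,2,2)$.
From each end of this path, five contacts lead along a shaft to a sphere of
radius one. The centers of these two spheres are $(73,99,99)$ and
$(137,163,163)$. Since the pore cubes of level one are connected through
faces, the two are joined by a chain of spheres of radius one. Each step of
the chain changes one coordinate by $\pm2$, so the number of steps has the
parity of $3\cdot32$ and is even. We have thus closed a loop whose length is
$13$ plus an even number. By self-similarity, {\em every cell contains an odd
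loop}, and the packing is a bearing that is not bichromatic. What permits this
is the relation $h_xh_yh_z=I$: three half-turns can cancel.

The construction carries over to any dimension $d\ge3$. In $[0,256]^d$ leave
the sites $(1,\ldots,1)$ and $(2,\ldots,2)$ vacant. The first shaft starts
with a sphere of radius $3/2$ at $(65.5,96,\ldots,96)$. It continues with
$d-1$ equal spheres, obtained by raising the coordinates $96$ to $99$ one
after another, and ends with a sphere of radius $5/2$ at
$(69.5,99,\ldots,99)$. The second shaft is its translate by $(64,\ldots,64)$.
The proofs that space is filled, of the list of contacts and of connectedness
are unchanged, with orthants for octants and with $d-1$ for the factor $2$ in
the two inequalities for edge cubes.

An angular velocity is now an antisymmetric matrix $\Omega$. Absence of slip
means $(R_1\Omega_1+R_2\Omega_2)\hat n=0$, and absence of twist means that the
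form $\Omega_1-\Omega_2$ vanishes on the tangent hyperplane. As colors we take
the diagonal matrices with entries $\pm1$, up to an overall sign, and we let
$h_\alpha$ reverse the coordinate $\alpha$. Then $h_1\cdots h_d$ is the
trivial color. Give the site $(i_1,\ldots,i_d)$ the color
$h_1^{i_1}\cdots h_d^{i_d}$, and color the shafts according to (iii). The
sites $(0,1,\ldots,1)$ and $(1,2,\ldots,2)$ both have the color $h_1$. The
$d+2$ contacts through a shaft multiply the color by $h_1^3h_2\cdots h_d$,
which is trivial, so (iii) holds at its tip as well. Equation~(\ref{state}) is
replaced by
\begin{equation}
\Omega=gEWEg,\qquad E={\rm diag}(1/R,1,\ldots,1),
\end{equation}
with an arbitrary antisymmetric matrix $W$. Across a contact along the axis
$\alpha$, the entries of $R\Omega$ that carry the index $\alpha$ change sign
and the other entries of $\Omega$ are unchanged, as required.

The loop through the two shafts now has $3d+4$ contacts plus an even number,
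so it is odd for odd $d$. For even $d$ no construction can have this feature.
A contact multiplies $d-1$ components of $\Omega$ by $-R_1/R_2$ and preserves
the others, so the holonomy of a loop of $\nu$ spheres has determinant
$(-1)^{\nu(d-1)}$. Thus {\em for $d\ge3$, a space-filling bearing that admits
every rotation without slip and twist can contain odd loops if and only if $d$
is odd}.

In three dimensions the bearing can be mounted between two plates, as the
model of a fault requires. Repeat $C$ periodically in $y$ and $z$. Add large
spheres of color $h_x^i$ in the sites with $i=-1,4,5$ and with $j,k$ even, and
put the plates at $x=-64$ and $x=384$. Fill the rest of the three new layers
with copies of the packing, placed in the maximal grid cubes that do not cut
these spheres and do not touch the plates. The argument with odd multiples of
$r_m$ shows that conditions (i)--(iii) still hold. All spheres touching the
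plates have the color $h_x$. For $w_1=0$ they have no spin about the normal,
and they drive the two plates with the velocities $\pm(0,w_3,-w_2)$. The
plates can thus be sheared in any direction, with no slip and no twist
anywhere.

Like its predecessors, this bearing is an idealization. Its centers are fixed
and rolling resistance is ignored, although a lower cutoff on the radii does
no harm, since Eq.~(\ref{state}) remains valid when spheres are removed. It
differs from the bearing of Ref.~\cite{BHR} in having at most six contacts per
sphere and a fractal dimension of about $2.87$ instead of $2.59$. It is also
generated by infinitely many dilations instead of finitely many inversions,
and we have seen that the inversive method had to be given up. We leave open
whether a connected inversive packing with odd loops can turn without slip
when twist is allowed.

To summarize, we have constructed connected self-similar space-filling bearings
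that are exactly free of slip and torsion in every dimension $d\ge3$, and have
given all their rotation states of this kind in closed form. In three
dimensions, no inversive packing with a loop shares this property, and even
loops are not necessary for a space-filling bearing.

\end{document}
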